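\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Nu}{\mathit{Nu}}
\newcommand{\Ra}{\mathit{Ra}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bla}{\Big\langle}
\newcommand{\bra}{\Big\rangle}
\newcommand{\dd}{{\mathrm d}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{\LARGE A weighted energy estimate for infinite Prandtl number convection with Navier-slip walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of bounds on the Nusselt number in infinite Prandtl number convection with slip length $\sigma$. It rests on one weighted energy identity. For $\sigma\gtrsim\Ra^{-1/3}\log\Ra$ we obtain Seis's bounds $\Nu\lesssim(\sigma\Ra)^{1/2}$ and $\Nu\lesssim\Ra^{5/12}$ in a stronger form. For smaller $\sigma$ we fall short of his theorem by a factor of at most $(\log\log\Ra)^{1/4}$. We show by a counterexample that the estimate used in the literature to avoid such a factor is false.
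\end{abstract}

\section{Introduction}

A fluid layer with a hot floor and a cold ceiling carries more heat by convection than it would by conduction alone. The gain is the Nusselt number $\Nu$, and a central problem is to bound it in terms of the Rayleigh number $\Ra$, which measures the thermal forcing. We consider the limit of infinite Prandtl number, in which the fluid has no inertia.

For no-slip walls, Malkus \cite{Ma} predicted $\Nu\sim\Ra^{1/3}$. The corresponding upper bound was proved with an extra factor $(\log\Ra)^{2/3}$ by Constantin and Doering \cite{CD}, with $(\log\Ra)^{1/3}$ by Doering, Otto and Reznikoff \cite{DOR}, and with $(\log\log\Ra)^{1/3}$ by Otto and Seis \cite{OS}. Chanillo and Malchiodi \cite{CM} state it with no extra factor; we return to their argument below. For free-slip walls, Whitehead and Doering \cite{WD11,WD12} proved $\Nu\lesssim\Ra^{5/12}$. Ding, Jin, Li and Wen \cite{DJLW} recently lowered this exponent to $2/5$.

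Navier-slip walls connect the two cases through a slip length $\sigma$. The main theorem of Seis \cite{Se} asserts that, for $\Ra\gg1$,
\begin{equation}\label{seis}
\Nu\lesssim\begin{cases}
\Ra^{1/3}&\text{if }\sigma\lesssim\Ra^{-1/3},\\
(\sigma\Ra)^{1/2}&\text{if }\Ra^{-1/3}\lesssim\sigma\lesssim\Ra^{-1/6},\\
\Ra^{5/12}&\text{if }\sigma\gtrsim\Ra^{-1/6}.
\end{cases}
\end{equation}
His argument for the first two lines uses \cite{CM}, half-space kernels, a bilinear estimate of Coifman--Meyer type and several boundary correctors. None of these is needed for the following result.

\begin{theorem}\label{T1}
Let $\sigma\ge0$ and put $s=\sigma+\Ra^{-1/3}$. For $\Ra\gg1$,
\begin{align}
\Nu&\lesssim\Ra^{1/3}(\log\log\Ra)^{1/6}+(\sigma\Ra)^{1/2}(\log\log\Ra)^{1/4},\label{small}\\
\Nu&\lesssim\Ra^{5/12}\big(s\log(1+1/s)\big)^{1/4}.\label{large}
\end{align}
The constants do not depend on $\sigma$, $\Ra$ or the aspect ratio.
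\end{theorem}

Since $s\log(1+1/s)\le1$, estimate \eqref{large} contains the third line of \eqref{seis}. If $\sigma\gtrsim\Ra^{-1/3}\log\Ra$, then $s\lesssim\sigma$ and $\log(1+1/s)\le\log\Ra\lesssim\sigma\Ra^{1/3}$, so it contains the second line too. In fact it rules out the scaling $(\sigma\Ra)^{1/2}$ when $\sigma\gg\Ra^{-1/3}\log\Ra$. At $\sigma=\Ra^{-1/6}$, for example, it gives $\Ra^{3/8}(\log\Ra)^{1/4}$ in place of $\Ra^{5/12}$. An optional refinement, Proposition~\ref{P1}, replaces the exponents $5/12$ and $1/4$ in \eqref{large} by $2/5$ and $1/5$. This extends the proof of \eqref{seis} to all $\sigma\gtrsim\Ra^{-1/3}(\log\Ra)^{2/3}$.

\emph{For smaller slip lengths we do not prove \eqref{seis} at full strength.} There \eqref{small} misses it by a double logarithm, although at $\sigma=0$ it halves the exponent of \cite{OS}. We cannot close this gap by quoting \cite{CM}. The arguments of \cite{CM} and \cite[Section~2.2]{Se} bound the convective flux near the wall using only the Stokes equations and the boundedness of the temperature. Proposition~\ref{P2} shows that the flux bound they claim is false under these hypotheses.\footnote{Our comments on \cite{CM} and \cite{Se} refer to the arXiv versions.} This does not disprove \eqref{seis}, but we know of no valid proof of it in the remaining range, even for no-slip walls.

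Our method is closest to that of Otto and Seis \cite{OS}. From them we take the localisation of the Nusselt number and the idea of combining a weighted estimate with the maximum principle. Testing with the vertical velocity divided by the height goes back to \cite{DOR}, and a shifted weight was used for no-slip walls by Whitehead and Doering \cite{WDint}. The interpolation in Section~\ref{Slarge} is that of \cite{WD11}, in the form given in \cite{Se}. We add two observations. The Navier boundary terms have the good sign once the shift exceeds the slip length. Moreover, comparing two shifts replaces all kernel estimates.

Navier-slip walls at finite Prandtl number are treated in \cite{DNN,BN}. The first of these papers also reports an unpublished proof by Whitehead of $\Nu\lesssim\Ra^{5/12}$ for all slip lengths at infinite Prandtl number. See \cite{No} for a survey.

We now state the model. Write $x=(y,z)\in[0,\ell]^2\times[0,1]$ and $u=(v,w)$, where $w$ is the vertical velocity. All fields are periodic in $y$, and
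\[
\partial_tT+u\cdot\nabla T=\Delta T,\qquad\nabla\cdot u=0,\qquad-\Delta u+\nabla p=\Ra\,Te_z .
\]
The boundary conditions are
\[
T=1,\ w=0,\ v=\sigma\partial_zv\quad\text{at }z=0,\qquad
T=0,\ w=0,\ v=-\sigma\partial_zv\quad\text{at }z=1.
\]
As in \cite{Se}, the initial temperature takes values in $[0,1]$, so that $0\le T\le1$ at all times by the maximum principle. The Nusselt number is
\[
\Nu=\limsup_{t\to\infty}\frac1{t\ell^2}\int_0^t\!\int_{[0,\ell]^2}\int_0^1(wT-\partial_zT)\,\dd z\,\dd y\,\dd t'.
\]

\section{Proofs}

We write $A\lesssim B$ if $A\le CB$ with a universal constant $C$. Horizontal Fourier coefficients are denoted by $\hat g(k,z)$ and normalised so that $\sum_k|\hat g|^2$ is the horizontal mean of $g^2$. Primes are derivatives in $z$.

Fix times $t_n\to\infty$ that realise the upper limit defining $\Nu$. The bracket $\la\cdot\ra$ denotes the limit of the averages over $y$ and over $[0,t_n]$. Only finitely many such averages occur, and all of them are bounded. After passing to a subsequence they converge, so the bracket is linear and obeys the Cauchy--Schwarz inequality.

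\subsection{Rescaling and basic properties of the Nusselt number}

As in \cite{OS,Se}, put $H=\Ra^{1/3}$, multiply lengths by $H$ and times by $H^2$, and divide velocities by $H$. The layer then has height $H$, and $\Ra$ is replaced by $1$ in the equations. From now on $\sigma$ and $\Nu$ stand for the rescaled quantities $H\sigma$ and $\Nu/H$. Theorem~\ref{T1} takes the following form.

\begin{theorem}\label{T2}
For $H\ge16$ and $\sigma\ge0$,
\begin{align}
\Nu&\lesssim(\log\log H)^{1/6}+\sigma^{1/2}(\log\log H)^{1/4},\label{small2}\\
\Nu&\lesssim\Big((1+\sigma)\log\Big(1+\frac H{1+\sigma}\Big)\Big)^{1/4}.\label{large2}
\end{align}
\end{theorem}

Both right-hand sides are at least $1$, so we assume $\Nu\ge2$ throughout.

The divergence of the Stokes equation gives $\Delta p=\partial_zT$. Eliminating the pressure and using $\partial_zw=-\nabla_y\cdot v$, we find that $w$ has zero horizontal mean and solves
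\begin{equation}\label{stokes}
\Delta^2w=-\Delta_yT,\qquad w|_{z=0,H}=0,\qquad
(w'-\sigma w'')|_{z=0}=(w'+\sigma w'')|_{z=H}=0.
\end{equation}
Besides $0\le T\le1$, we use two standard consequences of the temperature equation:
\begin{equation}\label{balance}
\bla\int_0^H\varphi\,(wT-T')\,\dd z\bra=\Nu\int_0^H\varphi\,\dd z,
\qquad
\bla\int_0^H|\nabla T|^2\,\dd z\bra=\Nu,
\end{equation}
where $\varphi=\varphi(z)$ is any bounded function. For constant $\varphi$, the first identity is the definition of $\Nu$. For $\varphi$ of mean zero, it follows by testing the equation with $\int_0^z\varphi$, which vanishes on both walls. The second follows by testing with $T-1+z/H$. In both cases the time derivative averages to zero because $T$ is bounded.

Set $\delta=2/\Nu\le1$. Choosing for $\varphi$ the indicator function of $[0,\delta]$ gives $2=\la\int_0^\delta wT\,\dd z\ra+\la1-T|_{z=\delta}\ra$, and hence
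\begin{equation}\label{local}
1\le\bla\int_0^\delta|w|\,\dd z\bra .
\end{equation}
For $\lambda>0$ we define
\[
f_\lambda=\frac w{z+\lambda},\qquad
\Lambda_\lambda=\log\Big(1+\frac H\lambda\Big),\qquad
D_\lambda=-\bla\int_0^HT\,\Delta_yf_\lambda\,\dd z\bra .
\]
If $\lambda\ge\delta$, then $|w|\le2\lambda z\sup_{[0,\delta]}|f_\lambda'|$ for $z\le\delta$. Thus \eqref{local} gives $1\le\lambda\delta^2\la\sup_{[0,\delta]}|f_\lambda'|\ra$, and therefore
\begin{equation}\label{start}
\Nu^4\le16\lambda^2\bla\sup_{[0,\delta]}|f_\lambda'|^2\bra\qquad\text{for }\lambda\ge\delta.
\end{equation}
Both parts of Theorem~\ref{T2} follow from \eqref{start} and the next lemma.

\begin{lemma}\label{L1}
Let $\lambda>0$ and $\lambda\ge2\sigma$. Then
\begin{gather}
\bla\int_0^H(z+\lambda)|\nabla f_\lambda|^2\,\dd z\bra
\le\bla\int_0^Hf_\lambda T\,\dd z\bra\le\Nu\,\Lambda_\lambda,\label{E1}\\
\bla|f_\lambda'|^2\big|_{z=0}+\int_0^H(z+\lambda)|\nabla^2f_\lambda|^2\,\dd z\bra
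\le D_\lambda\le\Nu\,(\Lambda_\lambda/\lambda)^{1/2}.\label{E2}
\end{gather}
\end{lemma}

\begin{proof}
Fix a time and a wave number $k\ne0$. Write $r=z+\lambda$, $F=\hat f_\lambda(k,\cdot)$ and $\mathcal L=\partial_z^2-|k|^2$. Then $\mathcal L^2\hat w=|k|^2\hat T$ and $\mathcal L\hat w=r\mathcal LF+2F'$. On the walls we have $F=0$ and $\mathcal L\hat w=\hat w''$. Multiply the equation by $\bar F$ and integrate by parts twice. Since $2\Re(\bar F'\mathcal LF)=(|F'|^2-|k|^2|F|^2)'$, we obtain
\[
|k|^2\Re\int_0^H\bar F\hat T\,\dd z
=\int_0^Hr|\mathcal LF|^2\,\dd z+\Big[|F'|^2-\Re(\bar F'\hat w'')\Big]_0^H .
\]
On the walls $\hat w'=rF'$. For $\sigma>0$, the boundary term therefore equals
\[
\Big(1+\frac{H+\lambda}\sigma\Big)|F'(H)|^2+\Big(\frac\lambda\sigma-1\Big)|F'(0)|^2\ge|F'(0)|^2 .
\]
For $\sigma=0$, both the boundary term and $F'(0)$ vanish. Next,
\[
-\Re\int_0^Hr\bar FF''\,\dd z=\int_0^Hr|F'|^2\,\dd z+\frac12\big[|F|^2\big]_0^H=\int_0^Hr|F'|^2\,\dd z .
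\]
Expanding $|\mathcal LF|^2$ now gives
\begin{equation}\label{mode}
|F'(0)|^2+\int_0^Hr\big(|F''|^2+2|k|^2|F'|^2+|k|^4|F|^2\big)\,\dd z
\le|k|^2\Re\int_0^H\bar F\hat T\,\dd z .
\end{equation}
Summing over $k$ and averaging in time yields the first inequality in \eqref{E2}. Dividing by $|k|^2$ before summing yields the first inequality in \eqref{E1}.

The second inequality in \eqref{E1} follows from \eqref{balance} with $\varphi=1/r$, because
\[
\int_0^H\frac{T'}r\,\dd z=-\frac1{H+\lambda}-\int_0^H\frac{1-T}{r^2}\,\dd z\le0 .
\]
Finally, by \eqref{E1}, \eqref{balance} and $r\ge\lambda$,
\[
D_\lambda=\bla\int_0^H\nabla_yf_\lambda\cdot\nabla_yT\,\dd z\bra
\le(\Nu\,\Lambda_\lambda)^{1/2}(\Nu/\lambda)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Small slip lengths}

By \eqref{E2}, $D_\lambda$ is small when the shift is large. The maximum principle shows that reducing the shift costs only a logarithm.

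\begin{lemma}\label{L2}
If $\mu\ge\lambda>0$ and $\lambda\ge2\sigma$, then $D_\lambda\le2D_\mu+\log(\mu/\lambda)$.
\end{lemma}

\begin{proof}
We have $f_\lambda-f_\mu=\rho f_\lambda$ with $\rho=(\mu-\lambda)/(z+\mu)\in[0,1]$, and
\[
\int_0^H\frac{\rho^2}{z+\lambda}\,\dd z\le\int_0^\infty\Big(\frac1{z+\lambda}-\frac1{z+\mu}\Big)\dd z=\log\frac\mu\lambda .
\]
Hence $|T|\le1$, Young's inequality and \eqref{E2} give
\[
D_\lambda-D_\mu\le\bla\int_0^H\rho\,|\Delta_yf_\lambda|\,\dd z\bra\le\frac12D_\lambda+\frac12\log\frac\mu\lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{small2}]
Take $\lambda=2\sigma+\delta$ and put $X=\Nu^2/\lambda$. Since $\delta\le\lambda$,
\[
\sup_{[0,\delta]}|f_\lambda'|^2\le2|f_\lambda'|^2\big|_{z=0}+2\int_0^\delta(z+\lambda)|f_\lambda''|^2\,\dd z ,
\]
so \eqref{start} and \eqref{E2} give $X^2\le32D_\lambda$. Choose $\mu=\lambda+\Nu^2\Lambda_\lambda$. Since $\Lambda_\mu\le\Lambda_\lambda$, estimate \eqref{E2} gives $D_\mu\le1$. By Lemma~\ref{L2},
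\[
X^2\le64+32\log(1+X\Lambda_\lambda).
\]
Suppose that $X\ge1$. As $1/\lambda\le X$, we have $\Lambda_\lambda\le\log(1+HX)\le X\log(1+H)$. It follows that $X^2\lesssim\log X+\log\log H$. Thus $X^2\lesssim\log\log H$, which also holds if $X<1$. In other words,
\[
\Nu^2\lesssim\Big(\sigma+\frac1\Nu\Big)(\log\log H)^{1/2}.
\]
Distinguishing the cases $\sigma\Nu\le1$ and $\sigma\Nu\ge1$ gives \eqref{small2}.
\end{proof}

\subsection{Large slip lengths}\label{Slarge}

If $g(0)=g(H)=0$, then the real and imaginary parts of $g'$ each have a zero in $[0,H]$. Integrating from these zeros gives
\begin{equation}\label{rolle}
\sup_{[0,H]}|g'|^2\le2\int_0^H|g'||g''|\,\dd z .
\end{equation}

\begin{proof}[Proof of \eqref{large2}]
Take $\lambda=2(1+\sigma)$. Apply \eqref{rolle} to $f_\lambda$, and use $1\le(z+\lambda)/\lambda$ and Lemma~\ref{L1}:
\[
\bla\sup_{[0,H]}|f_\lambda'|^2\bra\le\frac2\lambda(\Nu\,\Lambda_\lambda)^{1/2}D_\lambda^{1/2}\le2\Nu\,\Lambda_\lambda^{3/4}\lambda^{-5/4}.
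\]
Inserting this into \eqref{start} gives $\Nu^3\le32(\lambda\Lambda_\lambda)^{3/4}$, which implies \eqref{large2}.
\end{proof}

This completes the proof of Theorems~\ref{T1} and~\ref{T2}. The next two subsections are not needed for it.

\subsection{A refinement}

Treating the high wave numbers with a standard exponential weight improves the exponent in \eqref{large2}. In particular, the bound $\Ra^{2/5}$, obtained in \cite{DJLW} for free-slip walls by a different method, holds for every slip length.

\begin{prop}\label{P1}
Estimate \eqref{large2} holds with the exponent $1/5$ in place of $1/4$. Consequently, $\Nu\lesssim\sigma^{1/2}$ whenever $\sigma\gtrsim(\log H)^{2/3}$.
\end{prop}

\begin{proof}
Let $\lambda=2(1+\sigma)$ and $K=(\lambda\Lambda_\lambda\Nu)^{-1/3}\le1$. We estimate $\hat w(k,z)$ for $z\le1$. By \eqref{rolle} and \eqref{mode},
\begin{equation}\label{low}
|\hat w(k,z)|^2\le4\lambda^2z^2\sup|F'|^2\le4\lambda|k|z^2\,\Re\int_0^H\bar F\hat T\,\dd\zeta .
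\end{equation}

For $|k|>K$, put $a=K/2$ and $g=e^{-az}\hat w$. Test $\mathcal L^2\hat w=|k|^2\hat T$ with $e^{-az}\bar g$. The boundary terms are $\sigma|\hat w''(0)|^2+\sigma e^{-KH}|\hat w''(H)|^2\ge0$, and
\[
\Re\big(\mathcal L(e^{-az}\bar g)\,\mathcal L(e^{az}g)\big)=|g''-(|k|^2-a^2)g|^2-4a^2|g'|^2 .
\]
Hence
\[
\int_0^H\Big(|g''|^2+(2|k|^2-6a^2)|g'|^2+(|k|^2-a^2)^2|g|^2\Big)\dd z\le|k|^2\int_0^H|g|\,e^{-az}|\hat T|\,\dd z .
\]
Since $a\le|k|/2$, Young's inequality gives $\int_0^H(|g''|^2+|k|^2|g'|^2)\,\dd z\le\int_0^He^{-Kz}|\hat T|^2\,\dd z$. With \eqref{rolle} we obtain, for $z\le1$,
\begin{equation}\label{high}
|\hat w(k,z)|^2\le e\,z^2\sup|g'|^2\le\frac{e\,z^2}K\int_0^He^{-K\zeta}|\hat T(k,\zeta)|^2\,\dd\zeta .
\end{equation}

Sum \eqref{low} over $|k|\le K$, using \eqref{E1} and the fact that the right-hand side of \eqref{mode} is nonnegative for every $k$. Sum \eqref{high} over $|k|>K$, using $|T|\le1$. Then \eqref{local} gives
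\[
1\le\delta\,\bla\int_0^\delta w^2\,\dd z\bra\lesssim\delta^4\big(K\lambda\Lambda_\lambda\Nu+K^{-2}\big)=2\delta^4(\lambda\Lambda_\lambda\Nu)^{2/3}.
\]
As $\delta=2/\Nu$, this says $\Nu^5\lesssim\lambda\Lambda_\lambda$.
\end{proof}

\subsection{A counterexample to the logarithm-free flux estimate}

Let $\theta$ be horizontally mean-free with $|\theta|\le1$, and let $w$ solve \eqref{stokes} with $\theta$ in place of $T$. From these hypotheses alone, \cite[Section~2.2]{Se} derives
\begin{equation}\label{claim}
\int_0^1\la w\theta\ra\,\dd z\lesssim1+\sigma\qquad\text{for }\sigma\le H,\ H\gg1.
\end{equation}
The case $\sigma=0$ is imported from \cite{CM}, where it is the key estimate. The following example shows that \eqref{claim} fails throughout the range $0\le\sigma\le H^{1/2}$.

\begin{prop}\label{P2}
Let the horizontal period be $H$, and let $H\ge2\pi(1+\sigma)$. There is a time-independent, horizontally mean-free $\theta$ with $|\theta|\le1$ such that
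\[
\int_0^1\la w\theta\ra\,\dd z\gtrsim(1+\sigma)\Big(\log\frac H{1+\sigma}\Big)^{1/2}.
\]
\end{prop}

\begin{proof}
Consider the wave numbers $k_j=2\pi4^j/H$, $j\ge0$, that satisfy $k_j\le1/(1+\sigma)$. Their number $J$ is comparable to $\log(H/(1+\sigma))$. Fix a smooth function $\eta$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and set
\[
W_j(\zeta)=\eta(\zeta)\,(\zeta+2\sigma k_j)\sinh\zeta,\qquad\Theta_j=(\partial_\zeta^2-1)^2W_j .
\]
The operator $(\partial_\zeta^2-1)^2$ annihilates $\sinh\zeta$ and $\zeta\sinh\zeta$, so $\Theta_j$ is supported in $[1,2]$. Since $\sigma k_j\le1$, we have $|\Theta_j|\le M$ for a universal constant $M$. Define
\[
\theta_1=\frac1M\sum_j\Theta_j(k_jz)\sin(k_jy_1),\qquad
w_1=\frac1M\sum_j\frac{W_j(k_jz)}{k_j^2}\sin(k_jy_1).
\]
Then $\Delta^2w_1=-\Delta_y\theta_1$. The boundary conditions hold because $W_j(0)=0$, $W_j'(0)=2\sigma k_j$ and $W_j''(0)=2$, while $w_1=0$ for $z\ge H/\pi$. The terms of $\theta_1$ are supported in the disjoint layers $1/k_j\le z\le2/k_j$. Hence $|\theta_1|\le1$, and $\theta_1=0$ for $z\le1$.

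For $0\le z\le1$ we have
\[
Mw_1=S=\sum_ja_j\sin(k_jy_1),\qquad a_j=(z+2\sigma)\frac{\sinh(k_jz)}{k_j}\ge z(z+2\sigma).
\]
We apply the classical fourth-moment argument for lacunary sums. A relation $\pm k_i\pm k_j\pm k_m\pm k_n=0$ holds only if its terms cancel in pairs, so $\la S^4\ra\le3\la S^2\ra^2$. By H\"older's inequality,
\[
\la|S|\ra^2\ge\frac{\la S^2\ra^3}{\la S^4\ra}\ge\frac{\la S^2\ra}3\ge\frac J6\,z^2(z+2\sigma)^2 .
\]

Let $\theta_2=\operatorname{sign}w_1$ for $0<z<1$ and $\theta_2=0$ elsewhere. This function is odd in $y_1$, hence mean-free. Let $w_2$ be the corresponding solution of \eqref{stokes}. Testing its equation with $(-\Delta_y)^{-1}w_2$ gives
\[
\int_0^H\la w_2\theta_2\ra\,\dd z=\sum_{k\ne0}\frac1{|k|^2}\Big(\int_0^H|\mathcal L\hat w_2|^2\,\dd z+\sigma|\hat w_2''(0)|^2+\sigma|\hat w_2''(H)|^2\Big)\ge0 .
\]
For $\theta=\theta_1+\theta_2$ and $w=w_1+w_2$ we thus have $|\theta|\le1$ and
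\[
\int_0^1\la w\theta\ra\,\dd z\ge\int_0^1\la|w_1|\ra\,\dd z\ge\frac1M\Big(\frac J6\Big)^{1/2}\Big(\frac13+\sigma\Big).\qedhere
\]
\end{proof}

The faulty step appears to be the bilinear estimate \cite[Proposition~2.3]{CM}, on which \cite{Se} also relies. Unlike the original estimate of Coifman and Meyer, it allows one of the two functions to change with the scale, as $\theta_1$ does here. Our $\theta$ is not claimed to solve the temperature equation. The example shows that a proof of \eqref{seis} for the smallest slip lengths cannot rest on \eqref{claim}, and it leaves the truth of \eqref{seis} in that range undecided.

\end{document}
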